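\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
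\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vd}{{\vec d}}
\newcommand{\vb}{{\vec b}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{The threshold for Hadamard convergence of zero-cycle densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilu, Das and Howe proved Hadamard convergence for the density of zero-cycles on a variety $X/\bbF_q$ that avoid an orthogonal set of patterns, and gave sufficient conditions on $q$ for other patterns. We find the exact threshold for an arbitrary set of allowed labels. Let $r$ be the radius of the largest polydisc on which the generating function of the labels has no zero. The densities converge if $q^{\dim X}r>1$, and their norms have exponential growth rate $1/(q^{\dim X}r)$ if $q^{\dim X}r<1$. At the threshold the answer depends on $X$, and we determine it for all quadratic patterns, including colored configuration spaces. We also decide in every case whether the limit is a Hadamard function, and find that this does not imply convergence. As an application, Hadamard convergence holds for the motivic height zeta function of a split toric surface of Picard rank $\rho$ exactly when $q\geq\rho$.
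\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Zeta functions and the Hadamard topology}
We identify a rational function $\prod_a(1-at)^{-c_a}$ with the element $\sum_a c_a[a]$ of the group ring $\bbZ[\bbC^\times]$. All ring operations on zeta functions are taken in this ring, so they are the Witt operations. The zeta function $Z_X$ of a variety $X/\bbF_q$ is then additive and multiplicative in $X$, and $Z_{\bbA^1}=[q]$.

Arithmetic statistics concerns the \emph{point-counting topology}, given by the seminorms $|\sum c_aa^j|$ for $j\geq1$. Motivic statistics leads to the \emph{weight topology}, in which an element is small when its support is close to $0$. Bilu, Das and Howe \cite{BDH} refined both by the \emph{Hadamard norm}
\[ \Big\|\sum c_a[a]\Big\|=\sum|c_a||a|. \]
The elements of the completion are the \emph{Hadamard functions}: quotients of entire functions of genus zero, with value $1$ at $0$. The meta-conjecture of \cite[\S1.4]{BDH} predicts Hadamard convergence for any natural sequence whose weight and point-counting limits are the same Hadamard function. Its main evidence comes from zero-cycles.

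\subsection{Densities of zero-cycles}
Throughout, $X/\bbF_q$ is a geometrically irreducible quasi-projective variety of positive dimension, and
\[ Q:=q^{\dim X}. \]
We write $\bbN=\bbZ_{\geq0}$ and $|\vd|=d_1+\dots+d_k$. The notation $\vd\to\infty$ means $\min_id_i\to\infty$.

Fix a set of \emph{labels} $A\subset\bbN^k\setminus\{0\}$ containing the basis vectors $e_1,\dots,e_k$. Let $X_A^{\vd}\subset\Sym^{\vd}X=\prod_i\Sym^{d_i}X$ be the locus of tuples of cycles whose vector of multiplicities at each geometric point lies in $A\cup\{0\}$. We study the densities
\[ \delta_{\vd}:=Z_{X_A^{\vd}}\big/Z_{\Sym^{\vd}X}. \]
The labels are recorded by two holomorphic functions on the unit polydisc,
\[ F_A(\bt):=1+\sum_{\vec a\in A}\bt^{\vec a},\qquad P_A(\bt):=F_A(\bt)\prod_{i=1}^k(1-t_i). \]
In the weight topology, $\delta_{\vd}$ always converges to the value $\zeta_A(X)$ of the motivic Euler product $\prod_{x\in X}P_A(\bt)$ at $t_1=\dots=t_k=[Q]^{-1}$ \cite[\S4.3]{BDH}.

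The main examples are the \emph{pattern-avoiding} cycles. Here $V\subset\bbN^k$ is a finite set of vectors with $|\vec v|\geq2$, and $A=A(V)$ consists of the non-zero $\vec a$ with $\vec a\not\geq\vec v$ for all $\vec v\in V$. Special cases were studied by Bourqui \cite{Bou}, Vakil--Wood \cite{VW} and Farb--Wolfson--Wood \cite{FWW}. For such $A$, the function $P_A$ is a polynomial, the Euler product converges absolutely for each point-counting seminorm, and $\delta_{\vd}$ tends to its value in the point-counting topology too \cite[\S4.5]{BDH}. Hadamard convergence is proved in \cite{BDH} in three situations:
\begin{enumerate}
\item[(i)] $V$ is orthogonal (the first main theorem, \cite[\S1.5]{BDH});
\item[(ii)] the absolute values of the coefficients of $P_A-1$ sum to less than $Q^e$, where $e=\min_{V}|\vec v|$ \cite[\S4.5]{BDH};
\item[(iii)] $A=\{e_1,\dots,e_k\}$, so that $X_A^{\vd}$ is a $k$-colored configuration space, and $k<Q$ \cite[\S4.6]{BDH}.
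\end{enumerate}
No divergence of such densities is proved there, although a computation suggests it for $X=\bbA^1$ and $k=q=2$. We know of no later improvement of (i)--(iii).

\subsection{Results for zero-cycles}
\subsubsection{The threshold}
Let $\bbD(R)$ be the open polydisc of radius $R$ about the origin, and put
\[ r_A:=\sup\{R\leq1 : F_A\text{ has no zero on }\bbD(R)\}. \]
At the threshold we will also need an invariant of $X$. Let $\Gamma\subset\bbC^\times$ be the group generated by $q$ and the support of $Z_X$. Let $\bbT$ be the set of homomorphisms $\chi:\Gamma\to\bbC^\times$ with $|\chi(a)|=|a|$ for all $a$. It is a finite disjoint union of compact tori. We extend each $\chi$ linearly, so that $\chi(Z_X)$ is a complex number.

\begin{maintheorem}\label{thm:threshold}
Let $A$ be any set of labels.
\begin{enumerate}
\item If $Qr_A>1$, then $\delta_{\vd}\to\zeta_A(X)$ in the Hadamard topology. The error has norm $O(\theta^{\min d_i})$ for every $\theta>\max(q^{-1/2},1/(Qr_A))$.
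\item If $Qr_A<1$, then $\delta_{\vd}$ diverges in the Hadamard topology, and
\[ \limsup_{\vd\to\infty}\|\delta_{\vd}\|^{1/|\vd|}=\frac1{Qr_A}. \]
\item Suppose $Qr_A=1$, and let $\mu=\min_{\chi\in\bbT}\Real\chi(Z_X)$. If $\mu<-k$, then $\limsup\|\delta_{\vd}\|=\infty$. If $\mu>k+1$ and $A=A(V)$, then $\delta_{\vd}$ converges in the Hadamard topology.
\end{enumerate}
\end{maintheorem}

For $\chi(a)=|a|$, removing a closed point of degree $j$ from $X$ lowers $\chi(Z_X)$ by $j$. So $\mu<-k$ holds on some dense open subset of $X$, and we obtain:

\begin{corollary}
The densities converge in the Hadamard topology for every dense open subset of $X$ if and only if $F_A$ has no zero with $|t_1|,\dots,|t_k|\leq q^{-\dim X}$.
\end{corollary}

\begin{remark}
Part (1) contains (i)--(iii). In (i), $P_A=\prod_V(1-\bt^{\vec v})$, so $r_A=1$. In (ii), $|P_A-1|<1$ on the closed polydisc of radius $1/Q$. In (iii), $F_A=1+t_1+\dots+t_k$, so $r_A=1/k$.
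\end{remark}

\subsubsection{The limit}
The limit $\zeta_A(X)$ depends on $A$ only through $k$ and the diagonal $f_A(z):=F_A(z,\dots,z)$. Let $r'_A\geq r_A$ be the largest $R\leq1$ such that $f_A$ has no zero with $|z|<R$. For $|w|=Q$, we call $X$ \emph{admissible at $w$} if, on each connected component of $\{\chi\in\bbT:\chi(Q)=w\}$, the function $\chi\mapsto\chi(Z_X)$ either has positive real part everywhere or vanishes identically.

\begin{maintheorem}\label{thm:limit}
The formal divisor $\zeta_A(X)$ is a Hadamard function if and only if either $Qr'_A>1$, or $Qr'_A=1$ and $X$ is admissible at $1/z$ for every zero $z$ of $f_A$ with $|z|=1/Q$.
\end{maintheorem}

The two radii can be far apart. For instance, allow the color $i$ only at points of total multiplicity at most $i$:
\[ A_k:=\{\vec a\in\bbN^k\setminus\{0\} : a_i=0\text{ for all }i<|\vec a|\}. \]

\begin{corollary}\label{cor:gap}
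The set $A_k$ has the form $A(V)$. For every $X$, its densities converge in the weight and point-counting topologies to the same Hadamard function as those of the orthogonal set $\{2e_1,\dots,2e_k\}$. If $k\geq2Q\log(2Q)$, they diverge in the Hadamard topology.
\end{corollary}

So the meta-conjecture does not hold for all pattern-avoiding densities, on any $X$ and over any finite field.

\subsubsection{Quadratic patterns}
Call $V$ \emph{quadratic} if $|\vec v|=2$ for all $\vec v\in V$. We view such a $V$ as a graph on $\{1,\dots,k\}$, with an edge (a loop if $i=j$) for each $e_i+e_j\in V$. Colored configuration spaces come from the complete graph with all loops. The function $F_A$ is a product over the connected components of the graph, so $r_A$ is the least of their radii. Let $\kappa$ be the least number of vertices of a component of radius $r_A$.

\begin{maintheorem}\label{thm:quadratic}
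Let $A=A(V)$ with $V$ quadratic. Then $r_A=r'_A$, and this is the least zero of $f_A(-x)$ in $(0,1)$, or $1$ if there is none. The densities $\delta_{\vd}$ converge in the Hadamard topology if and only if either
\begin{enumerate}
\item $Qr_A>1$, or
\item $Qr_A=1$, $X$ is admissible at $-Q$, and $\Real\chi(Z_X)>-\frac{\kappa+1}2$ for all $\chi\in\bbT$.
\end{enumerate}
\end{maintheorem}

Case (2) occurs for some smooth open surfaces (Example~\ref{ex:surface}), but not for the most familiar varieties.

\begin{corollary}\label{cor:familiar}
Let $V$ be quadratic, and let $X$ be a curve, an affine space, or smooth and projective. If $Qr_A\leq1$, then $\zeta_A(X)$ is not a Hadamard function and $\|\delta_{\vd}\|\to\infty$. In particular, the densities of the $k$-colored configuration spaces of $X$ converge in the Hadamard topology if and only if $k<q^{\dim X}$.
\end{corollary}

This proves the divergence predicted in \cite[\S4.6]{BDH}.

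\subsection{Batyrev--Manin over function fields}
Let $\Sigma$ be the fan of a smooth projective split toric variety over $\bbF_q$ of Picard rank $\rho$. Let $U_{0,d}$ be the space of maps from $\bbP^1$ to this variety that have anticanonical degree $d$ and meet the open orbit. Put
\[ \widetilde Z_\Sigma(T):=\big(1-([q]T)^{a_\Sigma}\big)^\rho\sum_{d\geq0}Z_{U_{0,d}}T^d, \]
where $a_\Sigma$ is the integer of \cite[\S5.1]{BDH}, recalled in \S\ref{sec:toric}. Building on \cite{Bou}, Hadamard convergence of this series is proved in \cite[\S5]{BDH} under condition (ii). For later work in the dimensional topology, see \cite{Fai,BF}.

Let $A_\Sigma$ be the set of non-zero vectors, indexed by the rays, whose support is the set of rays of a cone of $\Sigma$. Write $r_\Sigma=r_{A_\Sigma}$. The fan is \emph{flag} if all its primitive collections have two elements, so that $A_\Sigma=A(V)$ with $V$ quadratic.

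\begin{maintheorem}\label{thm:toric}
If $qr_\Sigma>1$, then $\widetilde Z_\Sigma$ has radius of convergence greater than $q^{-1}$ for the Hadamard norm. If $\Sigma$ is flag and $qr_\Sigma\leq1$, then $\widetilde Z_\Sigma$ diverges at $T=[q]^{-1}$ in the Hadamard topology. For a toric surface, Hadamard convergence at $[q]^{-1}$ holds if and only if $q\geq\rho$.
\end{maintheorem}

For comparison, condition (ii) for a surface with $\rho\geq2$ reads $q^2>(\rho-2)2^\rho+3$.

\subsection{Strategy and remaining obstacles}
We start from the generating functions of \cite{VW,BDH}, but treat them analytically where \cite{BDH} estimates their coefficients term by term. Up to a factor with a larger radius of convergence, the Euler product is $\exp(Z_X\log P_A)$. A character $\chi$ turns this into a complex power of $P_A$, which in general branches along the zeros of $P_A$. Point counts do not see these singularities, since for them the exponent is a non-negative integer. At the threshold we regard the Hadamard norm as the norm of absolutely convergent Fourier series on $\bbT$, which lets us work locally in $\chi$.

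Two questions remain open. If $A$ does not come from quadratic patterns and $Q$ is exactly $1/r_A$, we do not decide convergence for every individual $X$. For fans that are not flag, we do not know whether $qr_\Sigma>1$ is necessary.

\subsection{Organization}
In \S\ref{sec:recollections} we set up the Banach algebra and factor the Euler product. Theorem~\ref{thm:threshold} and Corollary~\ref{cor:gap} are proved in \S\ref{sec:threshold}, and Theorem~\ref{thm:limit} in \S\ref{sec:limit}. Quadratic patterns are treated in \S\ref{sec:quadratic}, and toric varieties in \S\ref{sec:toric}.

\section{Recollections and a factorization}\label{sec:recollections}
In this section we fix notation and isolate the singular part of the generating series. From now on we drop the subscript $A$, and write $\xi=Z_X$, $\zeta=\zeta_A(X)$ and $\one=(1,\dots,1)$. By Deligne \cite{Del}, $\xi=[Q]+\sum_\alpha m_\alpha[\alpha]$, a finite sum with $m_\alpha\in\bbZ$ and $1\leq|\alpha|\leq Qq^{-1/2}$.

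\subsection{The Hadamard norm and Fourier series}
Let $\calB$ be the complex Banach algebra of sums $\sum_{a\in\Gamma}c_a[a]$ with $\sum|c_a||a|<\infty$. Its elements with integer coefficients are the Hadamard functions with divisor supported in $\Gamma$.

The set $\bbT$ is the translate by $|\cdot|$ of the Pontryagin dual of the finitely generated group $\Gamma$. Hence $b\mapsto(\chi\mapsto\chi(b))$ identifies $\calB$ isometrically with the algebra of absolutely convergent Fourier series on $\bbT$. We use this to view elements of $\calB$ as functions. For $\ell=1+\operatorname{rank}\Gamma$, every $C^\ell$ function on $\bbT$ lies in $\calB$, and
\begin{equation}\label{eq:smooth}
\sup_\chi|\chi(b)|\leq\|b\|\leq C\|b\|_{C^\ell}.
\end{equation}

A series $\sum h_{\vb}\,\bt^{\vb}\in\calB[[\bt]]$ is \emph{$R$-convergent} if $\sum\|h_{\vb}\|R_0^{|\vb|}<\infty$ for all $0\le R_0<R$. It is an \emph{$R$-unit} if it has an inverse and both are $R$-convergent. The exponential of an $R$-convergent series is an $R$-unit. A subscript $\chi$ on a series means that $\chi$ is applied to its coefficients.

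\subsection{Motivic Euler products}
Let $J\in\bbZ[[\bt]]$ have constant term $1$. Taking zeta functions of the coefficients of the motivic Euler product $\prod_{x\in X}J$ of \cite{Bilu} gives
\begin{equation}\label{eq:euler}
\Eul(J)=\exp\sum_{m\geq1}\xi_m\log J(t_1^m,\dots,t_k^m),\qquad \xi_m:=\frac1m\sum_{j\mid m}\mu(m/j)\psi_j(\xi).
\end{equation}
Here $\mu(\cdot)$ is the M\"obius function and $\psi_j[a]=[a^j]$. See \cite[\S2.3, \S3.5]{BDH}, following \cite{Howe}; under $[a]\mapsto a^j$ this is the usual product over the closed points of $X_{\bbF_{q^j}}$. Note that $\xi_1=\xi$, that $\|\xi_m\|\leq CQ^m$, and that $\xi_m$ is supported in $|a|\leq Q^m$.

We reserve the notation $J^\xi$ for $\exp(\xi\log J)$. It does not refer to the power structure used in \cite{BDH}.

The Kapranov zeta function is $\Eul((1-t)^{-1})=K(t)/(1-[Q]t)$, where $K(t)=\prod_\alpha(1-[\alpha]t)^{-m_\alpha}$ is a $q^{1/2}/Q$-unit. We set
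\begin{gather*}
\Phi:=\Eul(F)=\sum_{\vd}Z_{X_A^{\vd}}\,\bt^{\vd},\qquad E:=\Eul(P),\\
G:=\Phi\prod_i(1-[Q]t_i)=E\prod_iK(t_i).
\end{gather*}
Define $g_{\vb}$ by $G([Q]^{-1}\bu)=\sum g_{\vb}\,\bu^{\vb}$. Then
\begin{equation}\label{eq:partial}
c_{\vd}:=Z_{X_A^{\vd}}\,[Q]^{-|\vd|}=\sum_{\vb\leq\vd}g_{\vb}.
\end{equation}

Since $A$ contains the basis vectors, $\log P$ has no terms of degree less than $2$. By \eqref{eq:euler}, the coefficient of $\bt^{\vb}$ in $E$ is therefore supported in $|a|\leq Q^{|\vb|/2}$. This has two consequences. First, $\zeta=E([Q]^{-1}\one)$ is supported in $|a|\leq1$, and only finitely many terms of this series contribute to each $[a]$. Second, $c_{\vd}-1$ is supported in $|a|<1$.

Applying \eqref{eq:partial} to the set of all labels shows that $Z_{\Sym^{\vd}X}[Q]^{-|\vd|}$ tends to $K([Q]^{-1})^k$, with error $O(\theta^{\min d_i})$ for every $\theta>q^{-1/2}$. This limit is a unit in the closed subring of $\calB$ consisting of elements with integer coefficients. So for $\min d_i$ large, $\delta_{\vd}$ is a Hadamard function and $\|\delta_{\vd}\|\asymp\|c_{\vd}\|$. Moreover, $\delta_{\vd}$ converges if and only if $c_{\vd}$ does. We will work with $c_{\vd}$.

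\subsection{The singular factor}
\begin{lemma}\label{lem:factor}
We have $E=P^\xi H_0$, where $H_0$ is a $\min(r^{1/2},Q^{-1/2})$-unit. Hence $G=P^\xi H$, where $H$ is a $\min(r^{1/2},q^{1/2}/Q)$-unit. Likewise, with $p(z)=P(z\one)$, we have $E(z\one)=p(z)^\xi h(z)$, where $h$ is a $\min((r')^{1/2},Q^{-1/2})$-unit.
\end{lemma}

\begin{proof}
The series $\log P=\sum_{|\vb|\geq2}l_{\vb}\,\bt^{\vb}$ is holomorphic on $\bbD(r)$, so it converges absolutely there. For $R<\min(r^{1/2},Q^{-1/2})$,
\[ \sum_{m\geq2}\|\xi_m\|\sum_{\vb}|l_{\vb}|R^{m|\vb|}\leq C\sum_{m\geq2}Q^mR^{2(m-2)}\sum_{\vb}|l_{\vb}|R^{2|\vb|}<\infty. \]
Take $H_0$ to be the exponential of the terms $m\geq2$ in \eqref{eq:euler}. The claim for $G$ follows since $q^{1/2}/Q\leq Q^{-1/2}$. The same estimate applies to $p$.
\end{proof}

A limit as $\vd\to\infty$ says nothing about indices with a bounded coordinate. The next lemma controls these.

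\begin{lemma}\label{lem:faces}
Suppose $Qr=1$. Let $S\subset\{1,\dots,k\}$ be such that $P$ has no zero in $\overline{\bbD(r)}$ with support contained in $S$. Then, for every $N$, the sum of $\|g_{\vb}\|$ over the $\vb$ with $b_j\leq N$ for all $j\notin S$ is finite.
\end{lemma}

\begin{proof}
By compactness, for small $\epsilon>0$, $P$ has no zero on the polydisc with radii $r+\epsilon$ for $j\in S$ and $2\epsilon$ for $j\notin S$. So $G=P^\xi H$ converges absolutely at the point with $t_j=r$ for $j\in S$ and $t_j=\epsilon$ otherwise.
\end{proof}

\section{The threshold for effective zero-cycles}\label{sec:threshold}
In this section we prove Theorem~\ref{thm:threshold} and deduce Corollary~\ref{cor:gap}. For $\chi\in\bbT$ we write $s=\chi(\xi)$ and $w=\chi(Q)$. When $Qr\leq1$, Lemma~\ref{lem:factor} shows that $\Phi$ is $r$-convergent and that
\begin{equation}\label{eq:Phi}
\Phi_\chi=P^sH_\chi\prod_i(1-wt_i)^{-1}\qquad\text{on }\bbD(r).
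\end{equation}

\subsection{Away from the threshold}
\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
The series $P^\xi$ is $r$-convergent, so $G$ is $\min(r,q^{1/2}/Q)$-convergent. We may assume $\theta<1$. Then $\sum\|g_{\vb}\|\theta^{-|\vb|}<\infty$. Every $\vb\not\leq\vd$ has $|\vb|>\min d_i$, so \eqref{eq:partial} gives $c_{\vd}=\zeta K([Q]^{-1})^k+O(\theta^{\min d_i})$. Now divide by $Z_{\Sym^{\vd}X}[Q]^{-|\vd|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
The upper limit is at most $1/(Qr)$ because $\Phi$ is $r$-convergent. Suppose it is smaller. Then there are $N$ and $R$, with $r<R<\min(r^{1/2},1/Q)$, such that $\|Z_{X_A^{\vd}}\|\leq R^{-|\vd|}$ whenever $\min d_i\geq N$.

Consider the characters $\chi(a)=|a|^{1+iy}$ for $y\in\bbR$. Both $\chi(\xi)$ and $\chi(c_{N\one})$ are exponential polynomials in $y$. The first is not constant, because of its term $Q^{1+iy}$. The second is not identically zero, because its constant term is $1$. Avoiding countably many $y$, we find $\chi$ with $s\notin\bbQ$ and $\chi(c_{N\one})\neq0$.

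The operator $D=(\partial_1\cdots\partial_k)^N$ kills all monomials $\bt^{\vd}$ with $\min d_i<N$. So $D\Phi_\chi$ is holomorphic on $\bbD(R)$. By \eqref{eq:Phi} and the Leibniz rule,
\[ D\Phi_\chi=P^{s-kN}M\qquad\text{on }\bbD(r), \]
where $M$ is holomorphic on $\bbD(R)$. Also $M(0)=D\Phi_\chi(0)\neq0$.

Choose a zero $\bt_0\in\bbD(R)$ of $P$. The function $u(\tau)=(D\Phi_\chi)(\tau\bt_0)/M(\tau\bt_0)$ is meromorphic on a disc of radius greater than $1$, and equals $P(\tau\bt_0)^{s-kN}$ near $0$. So, on the whole disc, its logarithmic derivative is $s-kN$ times that of $P(\tau\bt_0)$. At $\tau=1$ the first has integer residue and the second has positive integer residue. Thus $s\in\bbQ$, a contradiction.
\end{proof}

\subsection{At the threshold}
\begin{proof}[Proof of Theorem~\ref{thm:threshold}(3)]
First let $\Real s<-k$ for some $\chi$, and suppose that $c_{\vd}$ is bounded for $\min d_i\geq N$. Since $r=1/Q<1$, $P$ has a zero in $\overline{\bbD(r)}$. Choose one whose support $S$ is minimal. Split the variables as $\bt=(\bu,\bv)$, with $\bu$ indexed by $S$, so that the zero is $(\bu_0,0)$. Write
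\[ P(\tau\bu_0,\bv)=(1-\tau)^\nu\widetilde P(\tau,\bv),\qquad\widetilde P(1,\cdot)\not\equiv0, \]
with $\widetilde P$ holomorphic for $|\tau|<Q$ and $\bv\in\bbD(1)$. For $|\tau|<1$, the function $\widetilde P(\tau,\cdot)$ has no zero on $\bbD(r)$. By Hurwitz's theorem, neither does $\widetilde P(1,\cdot)$. As $P(\bu_0,0)=0$, this forces $\nu\geq1$.

The function $z\mapsto\widetilde P(1,z\one)$ has finitely many zeros with $|z|=r$. Multiplying $\chi$ by $|\cdot|^{iy}$ for a small real $y$, we may assume that $w^{-1}$ is not one of them. By \eqref{eq:Phi}, as $\tau\to1^-$,
\[ (1-\tau)^{-\nu s}\Phi_\chi(\tau\bu_0,\bv)\prod_{i\in S}(1-w\tau u_{0,i})\longrightarrow\Psi(\bv):=\frac{\widetilde P(1,\bv)^sH_\chi(\bu_0,\bv)}{\prod_{j\notin S}(1-wv_j)} \]
locally uniformly on $\bbD(r)$. The numerator of $\Psi$ extends to a non-vanishing holomorphic function near $\bv=w^{-1}\one$. Hence $(\prod_{j\notin S}\partial_j)^N\Psi$ is $\prod_j(1-wv_j)^{-N-1}$ times a holomorphic function that is non-zero at this point. In particular it is not identically zero. So some monomial $\bv^{\vb}$ with all $b_j\geq N$ occurs in $\Psi$. (If there are no variables $\bv$, this just says that the constant $\Psi$ is non-zero.)

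Let $\phi(\bu)$ be the coefficient of $\bv^{\vb}$ in $\Phi_\chi$. Since $|1-w\tau u_{0,i}|\leq2$, we get
\[ |\phi(\tau\bu_0)|\gg(1-\tau)^{\nu\Real s}\qquad(\tau\to1^-). \]
On the other hand, $c_{(\vec a,\vb)}$ is bounded as $\vec a$ ranges over $\bbN^S$. For $\min a_i\geq N$ this is our assumption. For $a_i<N$ it follows from \eqref{eq:partial} and Lemma~\ref{lem:faces}, which applies to $S\setminus\{i\}$ by minimality. Hence $|\phi(\tau\bu_0)|\ll(1-\tau)^{-k}$. This contradicts $\nu\Real s<-k$.

Now let $P$ be a polynomial, and let $\Real s>k+1$ for all $\chi$. For $\bt\in\bbD(r)$, the polynomial $P(\tau\bt)$ is a product of at most $\deg P$ factors $1-a\tau$ with $|a|<1$. So $|\operatorname{Im}\log P|\leq\frac\pi2\deg P$ on $\bbD(r)$, and $P^{s-j}(\log P)^i$ is bounded on $\bbT\times\bbD(r)$ for $0\le j\leq k+1$ and $0\le i\leq\ell$. Thus the derivatives of $P^s$ of order $k+1$ in $\bt$ and at most $\ell$ in $\chi$ are bounded. By Cauchy's inequalities and \eqref{eq:smooth}, the coefficient of $\bt^{\vb}$ in $P^\xi$ has norm $O(Q^{|\vb|}(1+|\vb|)^{-k-1})$. Lemma~\ref{lem:factor} now gives $\sum\|g_{\vb}\|<\infty$, so $c_{\vd}$ converges.
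\end{proof}

\subsection{Divergence with a Hadamard limit}
\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The set $A_k\cup\{0\}$ is finite, is closed under decreasing coordinates, and contains the basis vectors. So $A_k=A(V)$, where $V$ is the finite set of minimal vectors outside it.

The labels with $|\vec a|=j\geq1$ correspond to the monomials of degree $j$ in $t_j,\dots,t_k$, of which there are $\binom kj$. Hence $f(z)=(1+z)^k$ and $P(z\one)=(1-z^2)^k$, exactly as for $\{2e_1,\dots,2e_k\}$. The weight and point-counting limits are values of $E(z\one)$, so they agree for the two sets of patterns. For the orthogonal set, both equal the Hadamard limit given by Theorem~\ref{thm:threshold}(1).

The only monomial of $F$ involving $t_1$ is $t_1$ itself. Therefore
\[ F(t_1,-x,\dots,-x)=t_1+x+(1-x)^k. \]
Take $x=1/(2Q)$. If $k\geq2Q\log(2Q)$, then $(1-x)^k<1/(2Q)$, so $F$ has a zero in $\bbD(1/Q)$. Theorem~\ref{thm:threshold}(2) gives divergence.
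\end{proof}

\section{Special values of motivic Euler products}\label{sec:limit}
In this section we prove Theorem~\ref{thm:limit}. We begin with a lemma on binomial series, stated in the generality needed in \S\ref{sec:quadratic}.

\subsection{Binomial series with exponent $Z_X$}\label{sub:binomial}
Write $(1-y)^s=\sum_N\beta_N(s)y^N$. For $N\geq1$,
\[ \beta_N(s)=s\lambda_N(s),\qquad\lambda_N(s)=-\frac1N\prod_{j=1}^{N-1}\Big(1-\frac sj\Big). \]
Thus $\lambda_N(s)=O(N^{-1-\Real s})$ locally uniformly in $s$, and $|\beta_N(s)|\asymp N^{-1-\Real s}$ for fixed $s\notin\bbN$. Let $\eta\in C^\infty(\bbT)$, and suppose $\Real\xi>\theta$ on the support of $\eta$. Bounding the derivatives of $\lambda_N$ by Cauchy's inequalities and using \eqref{eq:smooth}, we get
\begin{equation}\label{eq:binomial}
\|\eta\lambda_N(\xi)\|+\|\eta\beta_N(\xi)\|=O(N^{-1-\theta}).
\end{equation}

Let $\Pi(\by)$ be the generating function of a probability distribution on $\bbN^k\setminus\{0\}$, and assume it converges on a polydisc of radius greater than $1$. Let $W_N$ be the random walk from $0$ with this step distribution. Fix $w_0$ with $|w_0|=Q$ and put $\omega=w_0[Q]^{-1}\in\calB$. This element has norm $1$. As a function, it is a submersion $\bbT\to S^1$, and $\omega(\chi)=1$ exactly when $\chi(Q)=w_0$. Define $\gamma_{\vb}$ and $S_{\vd}$ in $\calB$ by
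\[ \big(1-\Pi(\omega\bu)\big)^\xi=\sum_{\vb}\gamma_{\vb}\,\bu^{\vb},\qquad S_{\vd}=\sum_{\vb\leq\vd}\gamma_{\vb}. \]

\begin{lemma}\label{lem:local}
If $X$ is admissible at $w_0$, there is $\eta\in C^\infty(\bbT)$, equal to $1$ near $\{\omega=1\}$, such that $\eta S_{\vd}$ is bounded on $\bbN^k$ and converges in $\calB$ as $\vd\to\infty$.
\end{lemma}

\begin{proof}
The set $\{\omega=1\}$ has finitely many components. So it suffices to prove boundedness and convergence for every smooth $\eta$ supported close enough to one component $Y$. We have
\[ S_{\vd}=\sum_{N\geq0}\beta_N(\xi)a_N,\qquad a_N:=\bbE\big[\omega^{|W_N|};\,W_N\leq\vd\,\big]. \]
Here $\|a_N\|\leq1$, and $a_N=0$ for $N>|\vd|$. For fixed $N$, $a_N\to\pi^N$ as $\vd\to\infty$, where $\pi=\Pi(\omega\one)$. If $\Real\xi>0$ on $Y$, we conclude by \eqref{eq:binomial} with some $\theta>0$ and dominated convergence.

Otherwise $\xi$ vanishes on $Y$. The function $1-\Pi(y\one)$ has a simple zero at $y=1$, and $\omega$ is a submersion. So $\eta\xi=\eta'(1-\pi)$ for a smooth $\eta'$ supported close to $Y$, and we may assume $\Real\xi>-1/2$ on its support. Since the walk is increasing, $\pi a_N=a_{N+1}+\epsilon_N$, where
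\[ \epsilon_N:=\bbE\big[\omega^{|W_{N+1}|};\,W_N\leq\vd,\ W_{N+1}\not\leq\vd\,\big]. \]
These events are disjoint, so $\sum_N\|\epsilon_N\|\leq1$. For fixed $N$, $\epsilon_N\to0$ as $\vd\to\infty$. Writing $\lambda_N=\lambda_N(\xi)$ and summing by parts,
\begin{align*}
\eta S_{\vd}&=\eta+\eta'\sum_{N\geq1}\lambda_N(a_N-a_{N+1}-\epsilon_N)\\
&=\eta+\eta'\lambda_1a_1+\sum_{N\geq1}\eta'(\lambda_{N+1}-\lambda_N)a_{N+1}-\sum_{N\geq1}\eta'\lambda_N\epsilon_N.
\end{align*}
By \eqref{eq:binomial}, $\|\eta'\lambda_N\|=O(N^{-1/2})$. So the last sum is bounded and tends to $0$. Since $\lambda_{N+1}-\lambda_N=-(1+\xi)\lambda_N/(N+1)$, the terms of the other sum have norm $O(N^{-3/2})$ uniformly in $\vd$, and dominated convergence applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
\subsubsection{Sufficiency}
If $Qr'>1$, then $E(z\one)$ converges absolutely at $[Q]^{-1}$ by Lemma~\ref{lem:factor}.

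Suppose $Qr'=1$ and that the admissibility condition holds. For $0<\tau<1$, put $\zeta_\tau=E(\tau[Q]^{-1}\one)\in\calB$. The coefficient of each $[a]$ in $\zeta_\tau$ is a polynomial in $\tau$, whose value at $1$ is the coefficient in $\zeta$. By Fatou's lemma, it suffices to bound $\|\zeta_\tau\|$.

Let $z_j$ be the zeros of $p$ on $|z|=1/Q$, listed with multiplicity. By Lemma~\ref{lem:factor}, $\zeta_\tau$ is a bounded element times the product of the factors $(1-\tau\omega)^\xi$ with $\omega=z_j^{-1}[Q]^{-1}$. For each factor, apply Lemma~\ref{lem:local} in one variable, with $\Pi(y)=y$. Then $\eta(1-\tau\omega)^\xi=(1-\tau)\sum_d\tau^d\eta S_d$ is bounded. The remaining part $(1-\eta)(1-\tau\omega)^\xi$ is bounded in $C^\ell$, hence in $\calB$.

\subsubsection{Necessity}
Suppose $\zeta\in\calB$ and $Qr'\leq1$. For $\chi\in\bbT$ and $\Real\sigma\geq0$, put
\[ \chi_\sigma=\chi\,|\cdot|^\sigma,\qquad w_\sigma=\chi_\sigma(Q),\qquad s_\sigma=\chi_\sigma(\xi). \]
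Because $\zeta$ is supported in $|a|\leq1$, the function $\sigma\mapsto\chi_\sigma(\zeta)$ is continuous for $\Real\sigma\geq0$ and holomorphic for $\Real\sigma>0$.

The character $\chi_\sigma$ is continuous for the submultiplicative norm $\sum|c_a||a|^{1+\Real\sigma}$. In this norm $\xi_m$ has size at most $C|w_\sigma|^m$, so the proof of Lemma~\ref{lem:factor} applies with $|w_\sigma|$ in place of $Q$. It shows that the sum in
\[ u(\sigma):=\exp\sum_{m\geq2}\chi_\sigma(\xi_m)\log p(w_\sigma^{-m}) \]
converges locally uniformly where $|w_\sigma|^{-2}<r'$. Where $|w_\sigma|^{-1}<r'$, it shows that the series defining $\zeta$ converges absolutely in this norm, and that
\begin{equation}\label{eq:twist}
\chi_\sigma(\zeta)=p(w_\sigma^{-1})^{s_\sigma}u(\sigma).
\end{equation}
Let $z_0$ be a zero of $p$ with $|z_0|=r'$, and let $\nu$ be its multiplicity.

Suppose $Qr'<1$. Choose $\sigma_0$ with $w_{\sigma_0}=1/z_0$; then $\Real\sigma_0>0$. Take logarithmic derivatives of \eqref{eq:twist} to the right of $\sigma_0$. We find that $\nu\frac{ds_\sigma}{d\sigma}\log(\sigma-\sigma_0)$ extends meromorphically to a neighborhood of $\sigma_0$. This is impossible, because $s_\sigma$ is not constant.

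So $Qr'=1$. Take $\chi$ with $\chi(Q)=1/z_0$, and let $\sigma\to0^+$ through real values. Since $s_\sigma=\chi(\xi)+O(\sigma)$, equation \eqref{eq:twist} gives $\chi_\sigma(\zeta)\sim C_\chi\sigma^{\nu\chi(\xi)}$ with $C_\chi\neq0$. The left side tends to $\chi(\zeta)$. Hence either $\Real\chi(\xi)>0$ and $\chi(\zeta)=0$, or $\chi(\xi)=0$ and $\chi(\zeta)\neq0$. The open conditions $\Real\chi(\xi)>0$ and $\chi(\zeta)\neq0$ therefore partition $\{\chi:\chi(Q)=1/z_0\}$. Each component lies in one of the two parts, so $X$ is admissible at $1/z_0$. \qed

\section{Quadratic patterns}\label{sec:quadratic}
In this section we prove Theorem~\ref{thm:quadratic}. The nearest singularity of the generating series turns out to be described by a random walk, to which we apply \S\ref{sub:binomial}.

\subsection{The smallest zero}
The function $F$ is an independence polynomial in the variables $t_i$ or $t_i/(1-t_i)$. The positivity in the next lemma goes back to Cartier--Foata \cite{CF}; see also Scott--Sokal \cite{SS}. Uniqueness of the smallest zero for independence polynomials is due to Goldwurm--Santini \cite{GS}; see also \cite{Csi}. We prove the variant that we need.

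For a set $S$ of vertices, let $I_S(\bx)$ be $F(-\bx)$ with $x_j=0$ for $j\notin S$, and let $r_S\leq1$ be its zero-free radius. Connectedness of a set of vertices refers to the induced subgraph.

\begin{lemma}\label{lem:graph}\hfill
\begin{enumerate}
\item For $B\subset S$, the series $I_{S\setminus B}/I_S$ has non-negative coefficients. If $T\subset S$ and every component of $T$ meets $B$, then $\bx^T=\prod_{j\in T}x_j$ occurs in it.
\item The zero-free radius of $I_S(x\one)$ equals $r_S$. If $r_S<1$, then $I_S(r_S\one)=0$.
\item Suppose the graph is connected and $r<1$. Then $k\geq2$, and $r_S>r$ for every proper subset $S$. Moreover, there is a vertex $v$ such that
\[ P(\bt)=\big(1-\Pi(-\bt/r)\big)P_1(\bt),\qquad\Pi(\by)=y_v\,\Pi'\big((y_j)_{j\neq v}\big). \]
Here $P_1$ is holomorphic and zero-free near $\overline{\bbD(r)}$. The series $\Pi'$ is a probability generating function with radius of convergence greater than $1$, and its support lies in no coset of a proper subgroup of $\bbZ^{k-1}$.
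\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(v)$ be the set of neighbors of $v$ other than $v$. Put $\varepsilon_v=0$ if $v$ has a loop, and $\varepsilon_v=1$ otherwise. For $v\in S$, set $R_v=I_{(S\setminus v)\setminus N(v)}/I_{S\setminus v}$. Sorting labels according to whether $a_v=0$ gives
\begin{equation}\label{eq:recursion}
\frac{I_S}{I_{S\setminus v}}=1-\frac{x_vR_v}{1+\varepsilon_vx_v}=\frac{1-x_v(R_v-\varepsilon_v)}{1+\varepsilon_vx_v}.
\end{equation}

(1) We induct on $|S|$. The case $B=\varnothing$ is trivial, so take $v\in B$ and write
\[ \frac{I_{S\setminus B}}{I_S}=\frac{I_{S\setminus B}}{I_{S\setminus v}}\cdot\frac{I_{S\setminus v}}{I_S}. \]
By induction, the first factor and $R_v$ have non-negative coefficients and constant term $1$. By \eqref{eq:recursion}, the second factor has non-negative coefficients and equals $1+x_vR_v$ modulo $x_v^2$. Let $T_0$ be the component of $T$ containing $v$, or $\varnothing$ if $v\notin T$. By induction, $\bx^{T\setminus T_0}$ occurs in the first factor. Every component of $T_0\setminus v$ meets $N(v)$, so $\bx^{T_0\setminus v}$ occurs in $R_v$. Hence $\bx^{T_0}$ occurs in the second factor.

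(2) By (1), $1/I_S$ has non-negative coefficients. So it converges on $\bbD(R)$ as soon as its diagonal converges for $|x|<R$. This gives the first claim. The second follows from Pringsheim's theorem.

(3) Every $S$ has $r_S\geq r$. By (2), $I_S(r\one)\geq0$, with equality exactly when $r_S=r$. Take $S$ minimal with $I_S(r\one)=0$; it is non-empty. If $S$ is proper, some $v\notin S$ is adjacent to it, and by minimality
\[ I_{S\cup v}(r\one)=-\frac r{1+\varepsilon_vr}I_{S\setminus N(v)}(r\one)<0. \]
This is impossible, so $r_S>r$ for all proper $S$.

Now use \eqref{eq:recursion} with $S=\{1,\dots,k\}$, and put $\Pi'=r(R_v(r\by)-\varepsilon_v)$. This series has non-negative coefficients and radius of convergence at least $r_{S\setminus v}/r>1$. It takes the value $1$ at $\one$, because $I_S(r\one)=0$. The factorization of $P$ follows, for any $v$.

It remains to choose $v$. A single vertex, or two vertices joined by an edge with no loops, has $r=1$. So $k\geq2$, and we can choose $v$ with either a loop or two distinct neighbors $i,j$. By (1), the support of $\Pi'$ contains the indicator vector of each non-empty $T\not\ni v$ with $T\cup v$ connected. These vectors generate $\bbZ^{k-1}$. The support also contains either $0$, or all of $e_i$, $e_j$ and $e_i+e_j$. So a coset containing the support contains $0$, and is all of $\bbZ^{k-1}$.
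\end{proof}

Part (2) proves the first assertion of Theorem~\ref{thm:quadratic}. In the setting of part (3), the support of $\Pi$ generates $\bbZ^k$, so $\one$ is the only point of the closed unit polydisc at which $\Pi=1$. Taking the product over components, for any quadratic $V$ with $r<1$ we obtain:
\begin{equation}\label{eq:unique}
-r\text{ is the only zero of $f$ with }|z|\leq r.
\end{equation}

\subsection{Connected graphs at the threshold}
\begin{proposition}\label{prop:connected}
Suppose the graph is connected and $Qr=1$.
\begin{enumerate}
\item If $\Real\chi(\xi)\leq-\frac{k+1}2$, then $\chi(c_{\vd})$ does not converge.
\item If $X$ is admissible at $-Q$ and $\Real\xi>-\frac{k+1}2$ on $\bbT$, then $c_{\vd}$ converges in $\calB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the notation of \S\ref{sub:binomial}, with $w_0=-Q$ and with $\Pi$ as in Lemma~\ref{lem:graph}. By Lemma~\ref{lem:factor},
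\begin{equation}\label{eq:convolution}
\sum g_{\vb}\,\bu^{\vb}=\Big(\sum\gamma_{\vb}\,\bu^{\vb}\Big)\Big(\sum h_{\vb}\,\bu^{\vb}\Big),
\end{equation}
where the last factor is $(P_1^\xi H)([Q]^{-1}\bu)$, an $R$-unit for some $R>1$. Each step of the walk raises the $v$-th coordinate by one, so
\[ \gamma_{\vb}=\beta_N(\xi)\,\omega^{|\vb|}\Pr(W_N=\vb),\qquad N=b_v. \]
The other coordinates form a walk on $\bbZ^{k-1}$ whose steps have finite variance and lie in no coset of a proper subgroup. For such a walk, the local limit theorem \cite[\S22]{BR} gives
\begin{equation}\label{eq:llt}
\max_{\vb}\Pr(W_N=\vb)\asymp N^{-(k-1)/2}.
\end{equation}

(1) Suppose $\chi(c_{\vd})$ converges. Taking a difference in each coordinate of \eqref{eq:partial} shows that $\chi(g_{\vb})\to0$ as $\min b_i\to\infty$. Lemma~\ref{lem:faces} applies to every proper subset $S$, so in fact $\chi(g_{\vb})\to0$ as $|\vb|\to\infty$. Convolution with a summable family preserves this property. Hence $\chi(\gamma_{\vb})\to0$ by \eqref{eq:convolution}. But by \eqref{eq:llt}, the maximum of $|\chi(\gamma_{\vb})|$ over $b_v=N$ has order $N^{-\Real\chi(\xi)-(k+1)/2}$, which does not tend to $0$.

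(2) By \eqref{eq:convolution}, $c_{\vd}=\sum_{\vb\leq\vd}h_{\vb}S_{\vd-\vb}$. So by dominated convergence it suffices to show that $S_{\vd}$ is bounded and convergent. Lemma~\ref{lem:local} handles $\eta S_{\vd}$. For $(1-\eta)S_{\vd}$ we adapt Riemann's localization principle for trigonometric series (cf.\ \cite[Ch.~IX]{Zyg}).

First, $\|\gamma_{\vb}\|\to0$ as $|\vb|\to\infty$. For $b_v\to\infty$ this follows from \eqref{eq:llt} and \eqref{eq:binomial}, applied with cutoff $1$ and some $\theta>-\frac{k+1}2$. For bounded $b_v$ it is clear. Extend $\gamma$ by zero to $\bbZ^k$.

For $0<\tau<1$, consider the smooth function
\[ L_\tau(\chi,\bu)=(1-\eta(\chi))\big(1-\Pi(\tau\omega(\chi)\bu)\big)^{\chi(\xi)}\qquad\text{on }\bbT\times(S^1)^k. \]
Its Fourier coefficients in $\bu$ are $(1-\eta)\gamma_{\vb}\tau^{|\vb|}$. At $\tau=1$ it can be singular only where $\bu=\omega(\chi)^{-1}\one$ with $\chi$ in the support of $1-\eta$. These $\bu$ form a compact subset of $(S^1\setminus\{1\})^k$. Choose a smooth $\varphi(\bu)$, compactly supported in $(S^1\setminus\{1\})^k$, that equals $1$ near this subset. Then $\varphi=\widetilde\varphi\prod_i(1-u_i)$ with $\widetilde\varphi$ smooth, and
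\[ L_\tau=(1-\varphi)L_\tau+\widetilde\varphi L_\tau\prod_i(1-u_i). \]

Let $\tau\to1$. The first term converges in $C^\infty$. By \eqref{eq:smooth}, the Fourier coefficients $\gamma'_{\vb}\in\calB$ of its limit are absolutely summable. The Fourier coefficients of $\widetilde\varphi L_\tau$ converge to the convolution $\gamma''$ of $(1-\eta)\gamma$ with the summable coefficients of $\widetilde\varphi$. So $\|\gamma''_{\vb}\|$ tends to $0$ at infinity in $\bbZ^k$. With $\nabla_i$ the backward difference in the $i$-th coordinate, we obtain
\[ (1-\eta)\gamma=\gamma'+\nabla_1\cdots\nabla_k\gamma''. \]
Sum over the box $\prod_i[-d_i,d_i]$. The left side gives $(1-\eta)S_{\vd}$. The sums of $\gamma'$ are bounded and converge. The last term telescopes to a signed sum of the $2^k$ values $\gamma''_{\vb}$ with $b_i\in\{d_i,-d_i-1\}$, which is bounded and tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quadratic} and examples}
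\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
By Theorem~\ref{thm:threshold}, we may assume $Qr=1$. We have $c_{\vd}=\prod_Cc^C_{\vd_C}$, where $C$ runs over the components of the graph and $\vd_C=(d_i)_{i\in C}$. If (2) holds, each factor converges, by Theorem~\ref{thm:threshold}(1) or Proposition~\ref{prop:connected}(2).

Conversely, suppose $c_{\vd}$ converges. Then $\zeta$ is a Hadamard function, so $X$ is admissible at $-Q$ by Theorem~\ref{thm:limit}. Suppose that $\Real\chi(\xi)\leq-\frac{\kappa+1}2$ for some $\chi$. By admissibility, $w=\chi(Q)\neq-Q$. So $P(w^{-1}\one)\neq0$ by \eqref{eq:unique}.

We claim that no factor $\chi(c^C_{\vd_C})$ tends to $0$. If one did, it would be bounded on all of $\bbN^C$, by Lemma~\ref{lem:faces} when $r_C=r$ and by absolute convergence when $r_C>r$. Its Abel means
\[ (1-\tau)^{|C|}\sum_{\vd_C}\chi(c^C_{\vd_C})\tau^{|\vd_C|}=G^C_\chi(\tau w^{-1}\one) \]
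would then tend to $0$ as $\tau\to1^-$. But their limit is non-zero by Lemma~\ref{lem:factor}. This proves the claim.

Now take a component $C_0$ of radius $r$ with $\kappa$ vertices. By the claim, the indices outside $C_0$ can be chosen arbitrarily large while the product of the other factors stays bounded away from $0$. Since $\chi(c_{\vd})$ is Cauchy, so is $\chi(c^{C_0}_{\vd_{C_0}})$. This contradicts Proposition~\ref{prop:connected}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:familiar}]
The set $\{\chi:\chi(Q)=-Q\}$ is a translate of the annihilator of $Q^{\bbZ}$. So the average of $\chi(a)$ over it vanishes unless $a\in Q^{\bbZ}$, and the average of $\chi(\xi)$ is $m_1-Q$. For the varieties in question, the only even degree in which $1$ can be a Frobenius eigenvalue on compactly supported cohomology is degree $0$. Hence $m_1\leq1<Q$, and $X$ is not admissible at $-Q$.

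By Theorem~\ref{thm:limit} and \eqref{eq:unique}, $\zeta$ has infinite norm when $Qr\leq1$. Since $\delta_{\vd}\to\zeta$ coefficientwise, Fatou's lemma gives $\|\delta_{\vd}\|\to\infty$. For colored configuration spaces, $r=1/k$.
\end{proof}

\begin{example}\label{ex:surface}
Let $Y$ be the complement in $\mathbb G_m\times\bbA^1$ of the curves $y=x^i$ for $1\leq i\leq N$. Then $Z_Y=([q]-N)([q]-1)+Z_D$, where the zero-dimensional scheme $D$ has $j-1$ copies of each closed point lying on exactly $j\geq2$ of the curves. Blow up $(1,0)$, and then $N$ further rational points in succession. The result is a smooth surface $X$ with
\[ Z_X=[q^2]+N+Z_D. \]
A closed point of degree $j$ contributes $\sum_{a^j=1}\chi(a)\in\{0,j\}$ to $\chi(Z_D)$. So $\Real\chi(Z_X)\geq N-q^2$ for all $\chi$. If $N>q^2$, Theorem~\ref{thm:quadratic} shows that the densities of the $q^2$-colored configuration spaces converge for $X$. They diverge for $\bbA^2$ and $\bbP^2$. More generally, by Theorem~\ref{thm:threshold}(3), for every $V$ with $q^2r_{A(V)}=1$ both behaviors occur among smooth rational surfaces.
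\end{example}

\section{Rational curves on toric varieties}\label{sec:toric}
In this section we prove Theorem~\ref{thm:toric}, applying the above with $X=\bbP^1$ and $A=A_\Sigma$.

\subsection{Geometric setting}
Let the toric variety have dimension $n$, and let $u_1,\dots,u_k$ be the primitive generators of the rays of $\Sigma$, so that $k=n+\rho$. The lattice $\Lambda=\{\vd\in\bbZ^k:\sum d_iu_i=0\}$ is dual to the Picard group. The dual of the effective cone is $\Lambda_\bbR\cap\bbR_{\geq0}^k$, and the anticanonical degree of $\vd$ is $|\vd|$. As in \cite{Bou,BDH}, fix a regular fan $\Delta$ in $\Lambda$ with this cone as support. Then $a_\Sigma$ is the least common multiple of the numbers $|\vec m|$, where $\vec m$ runs over the primitive generators of the rays of $\Delta$.

A map of class $\vd$ meeting the open orbit is given by non-zero binary forms of degrees $d_i$ whose divisors lie in $X_A^{\vd}$, up to a free action of $\mathbb G_m^\rho$ \cite{Cox,Bou}. Counting points over all finite extensions of $\bbF_q$ gives
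\[ Z_{U_{0,d}}=([q]-1)^n\sum_{\vd\in\Lambda\cap\bbN^k,\ |\vd|=d}Z_{X_A^{\vd}}. \]
Together with \eqref{eq:partial}, this yields
\begin{equation}\label{eq:height}
\widetilde Z_\Sigma(T)=([q]-1)^n\sum_{\vb\in\bbN^k}g_{\vb}\,M_{\vb}([q]T),\qquad M_{\vb}(y):=(1-y^{a_\Sigma})^\rho\sum_{\vd\in\Lambda,\ \vd\geq\vb}y^{|\vd|}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:toric}}
We bound $M_{\vb}$ using Bourqui's decomposition into cones. Take a cone of $\Delta$ with generators $\vec m_1,\dots,\vec m_l\in\bbN^k$, where $l\leq\rho$. The lattice points in its relative interior are the sums $\sum n_j\vec m_j$ with all $n_j\geq1$. Whether such a point is $\geq\vb$ depends only on the numbers $\min(n_j,|\vb|+1)$. So the cone contributes to the last sum in \eqref{eq:height} at most $(|\vb|+1)^l$ terms of the form
\[ y^i\prod_{j\in J}(1-y^{|\vec m_j|})^{-1},\qquad J\subset\{1,\dots,l\},\quad i=O(1+|\vb|). \]
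Hence $M_{\vb}$ is a polynomial of degree $O(1+|\vb|)$, and the absolute values of its coefficients sum to $O((1+|\vb|)^\rho)$.

If $qr_\Sigma>1$, then $\|g_{\vb}\|$ decays exponentially in $|\vb|$, by the proof of Theorem~\ref{thm:threshold}(1). So \eqref{eq:height} converges absolutely for $\|T\|\leq(1+\epsilon)/q$ when $\epsilon>0$ is small.

By \cite[\S5.3]{BDH}, the series $\widetilde Z_\Sigma([q]^{-1})$ converges in the weight topology to a positive integer multiple of $[q]^n(1-[q]^{-1})^{-\rho}\zeta_A(\bbP^1)$. If it also converges in the Hadamard topology, then $\zeta_A(\bbP^1)$ has finite norm. For $\Sigma$ flag, Corollary~\ref{cor:familiar} then forces $qr_\Sigma>1$.

Finally, let $n=2$. If $\rho=1$, then $P=1-t_1t_2t_3$ and $r_\Sigma=1$. If $\rho\geq2$, the fan is flag, with $\rho+2$ rays and $\rho+2$ maximal cones, so
\[ f(z)=1+(\rho+2)\frac z{1-z}+(\rho+2)\frac{z^2}{(1-z)^2}=\frac{1+\rho z+z^2}{(1-z)^2}. \]
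By Theorem~\ref{thm:quadratic}, $r_\Sigma+r_\Sigma^{-1}=\rho$. Thus $qr_\Sigma>1$ if and only if $q+q^{-1}>\rho$, that is, if and only if $q\geq\rho$. \qed

\begin{thebibliography}{99}

\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao, \emph{Normal approximation and asymptotic expansions}, Wiley, 1976.

\bibitem{Bilu} M.~Bilu, \emph{Motivic Euler products and motivic height zeta functions}, Mem. Amer. Math. Soc. \textbf{282} (2023), no.~1396.

\bibitem{BDH} M.~Bilu, R.~Das and S.~Howe, \emph{Zeta statistics and Hadamard functions}, Adv. Math. \textbf{407} (2022), 108556. Section numbers refer to arXiv:2012.14841.

\bibitem{BF} M.~Bilu and L.~Faisant, \emph{A motivic Poisson formula for split algebraic tori with an application to motivic height zeta functions}, arXiv:2604.03162.

\bibitem{Bou} D.~Bourqui, \emph{Produit eul\'erien motivique et courbes rationnelles sur les vari\'et\'es toriques}, Compos. Math. \textbf{145} (2009).

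\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{Cox} D.~Cox, \emph{The functor of a smooth toric variety}, Tohoku Math. J. \textbf{47} (1995).

\bibitem{Csi} P.~Csikv\'ari, \emph{Note on the smallest root of the independence polynomial}, Combin. Probab. Comput. \textbf{22} (2013).

\bibitem{Del} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem{Fai} L.~Faisant, \emph{Motivic distribution of rational curves and twisted products of toric varieties}, Algebra Number Theory \textbf{19} (2025).

\bibitem{FWW} B.~Farb, J.~Wolfson and M.~M. Wood, \emph{Coincidences between homological densities, predicted by arithmetic}, Adv. Math. \textbf{352} (2019).

\bibitem{GS} M.~Goldwurm and M.~Santini, \emph{Clique polynomials have a unique root of smallest modulus}, Inform. Process. Lett. \textbf{75} (2000).

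\bibitem{Howe} S.~Howe, \emph{Motivic random variables and representation stability I: Configuration spaces}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem{SS} A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005).

\bibitem{VW} R.~Vakil and M.~M. Wood, \emph{Discriminants in the Grothendieck ring}, Duke Math. J. \textbf{164} (2015).

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
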